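\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathfrak C}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{On regular fields and groups with one non-trivial conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three principal results in the paper \emph{On regular groups and fields} by Gogacz and Krupi\'nski. That generically stable regular fields are algebraically closed is read off from the minimal polynomial of a single element. For a regular field $K$ with generic type $p$ and an extension $L$ of finite degree $n>1$, one linear form shows that the stabilizer of $p^{(n)}$ in $L^\times$ is exactly $K^\times$, so the orbit of $p^{(n)}$ is unbounded. Finally, one lemma about fixed points in a tree produces, in every infinite cardinality, a group whose non-trivial elements are all conjugate and have countable centralizers.
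\end{abstract}

\section*{Introduction}

An infinite structure is called minimal if each of its definable subsets is finite or has finite complement. Replacing ``finite'' by ``countable'', for uncountable structures in a countable language, gives quasi-minimality. Podewski conjectured that minimal fields are algebraically closed. This was confirmed by Wagner \cite{W} in positive characteristic, and recently by Conant, Freitag, Terry and Ye \cite{CFTY} for bounded fields. Gogacz and Krupi\'nski \cite{GK} studied the problem for fields which are regular in the sense of Pillay and Tanovi\'c \cite{PT}, a setting that covers the minimal and the quasi-minimal case (Section~1 has the definitions). Their first theorem is the following.

\begin{maintheorem}\label{T1}
A regular field whose generic type is generically stable is algebraically closed. The same is true of minimal and quasi-minimal fields with generically stable generic type.
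\end{maintheorem}

For the proof, \cite{GK} points to two earlier arguments. That of Hyttinen, Lessmann and Shelah \cite[Theorem 1.13]{HLS} follows Macintyre's method. That of Krupi\'nski, Tanovi\'c and Wagner \cite[Theorem 1]{KTW}, which they trace to Wheeler and Pillay, first shows that the field is perfect. It then passes to the algebraic closure and uses a Vandermonde matrix and symmetric functions to obtain a polynomial with independent generic coefficients. Our proof is a simplification of this second argument. We keep two of its ideas: taking a generic element of a finite extension, and noting that a polynomial attains every generic value. We need no perfectness, conjugates, Vandermonde matrix or symmetric functions. They are all replaced by the fact that a non-zero polynomial has finitely many roots.

The main new result of \cite{GK} on fields makes no assumption of generic stability. It is the last assertion of the next theorem.

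\begin{maintheorem}\label{T2}
Let $K$ be a regular field with generic type $p$, and let $L$ be an extension of $K$ of finite degree $n>1$, identified with $K^n$ by means of any basis. Then the stabilizer of $p^{(n)}$ in $L^\times$ is $K^\times$. In particular, the $L^\times$-orbit of $p^{(n)}$ is unbounded.
\end{maintheorem}

As in \cite{GK}, we show that otherwise $p$ would be symmetric. There this is done by choosing a primitive element $a$, finding algebraically independent $\alpha,\beta$ such that $(\alpha a+1)^{-1}(\beta a+1)$ fixes $p^{(n)}$, and computing with the matrix of this element. We observe that any $\lambda\notin K$ in the stabilizer will do, and that no computation is required: if $c$ is a Morley sequence, then the first coordinates of $c$ and $\lambda c$ are each generic over the other.

The longest proof in \cite{GK} is motivated by the question whether quasi-minimal groups are abelian. It establishes the case $\kappa=\aleph_1$ of our last theorem.

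\begin{maintheorem}\label{T3}
For every infinite cardinal $\kappa$ there is a torsion-free group of cardinality $\kappa$ whose non-trivial elements are all conjugate and have countable centralizers.
\end{maintheorem}

From \cite{GK} we take the plan of starting with a countable group with one non-trivial conjugacy class and conjugating maximal cyclic subgroups into it by HNN-extensions. The construction there has $\omega_1$ steps of three kinds, and it depends on a series of lemmas about reduced words and roots. Ours repeats one step $\omega$ times and depends on one lemma. The other closest result is due to Osin \cite{O}, in the form given by Minasyan \cite[Lemma 3.4]{M}: a countable torsion-free group is a malnormal subgroup of a $2$-generated group covered by its conjugates. It rests on small cancellation over relatively hyperbolic groups, and we do not use it. Our treatment of stabilizers of axes is standard; compare \cite[Section 3.5]{AG} and \cite[Lemma 2.2]{AR}. We make no claim that the resulting groups are quasi-minimal or regular.

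Sections 1 and 2 derive Theorems \ref{T1} and \ref{T2} from the definitions and the Steinitz exchange lemma. Section~3 is independent of them and uses only the classical Facts \ref{HNN} and \ref{tree}.

\section{Definitions and preliminary facts}

The material of this section is known (see \cite{PT,KTW}); the proofs are included for completeness. We work in a monster model $\C$. A set is \emph{small}, or \emph{bounded}, if its cardinality is less than the degree of saturation of $\C$. The letters $A,B,C$ denote small sets of parameters, and $Ba$ stands for $B\cup\{a\}$.

\begin{definition}
A field $K$ definable in $\C$ is regular if there are a set $A$ over which $K$ is defined and a non-algebraic $A$-invariant global type $p$ of elements of $K$ such that, whenever $B\supseteq A$ and $a\in K$ does not realize $p|B$, we have $p|B\vdash p|Ba$. We call $p$ the generic type of $K$.
\end{definition}

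The type $p$ is unique \cite{PT}, although we will not need this. Fix $K$ and $p$, and add constants for $A$ to the language. An element is \emph{generic over $B$} if it realizes $p|B$. A sequence $(a_i)$ is a \emph{Morley sequence over $B$} if each $a_i$ is generic over $Ba_{<i}$. As $p$ is invariant, there is a global type $p^{(n)}$ such that, for every $B$, the realizations of $p^{(n)}|B$ are exactly the Morley sequences of length $n$ over $B$.

Let $\cl(B)$ be the set of elements of $K$ which are not generic over $B$. The operator $\cl$ is monotone, and $K\cap\acl(B)\subseteq\cl(B)$ because $p$ is not algebraic. Regularity says that
\begin{equation}\label{reg}
a\in\cl(B)\quad\Longrightarrow\quad\cl(Ba)=\cl(B).
\end{equation}

\begin{lemma}\label{generic}
If $a$ is generic over $B$, $b\in K$ and $a\in\acl(Bb)$, then $b$ is generic over $B$.
\end{lemma}

\begin{proof}
Otherwise $a\in\cl(Bb)=\cl(B)$ by \eqref{reg}.
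\end{proof}

\begin{definition}
The type $p$ is symmetric if $p^{(2)}(x,y)=p^{(2)}(y,x)$. It is generically stable if (possibly after enlarging $A$) for each formula $\varphi(x)$ over $\C$ there is $N<\omega$ such that, along any Morley sequence of length $\omega$ over $A$, the formula $\varphi$ holds fewer than $N$ times or fails fewer than $N$ times.
\end{definition}

\begin{lemma}\label{sym}
(i) If $p$ is generically stable, then it is symmetric.\\
(ii) If $p$ is symmetric, $c_1,\dots,c_k\in K$, and $\cl(Bc_1\dots c_k)$ contains a Morley sequence of length $n$ over $B$, then $n\le k$.
\end{lemma}

\begin{proof}
(i) Suppose that $p^{(2)}$ contains $\varphi(x,y)\wedge\neg\varphi(y,x)$. Take a Morley sequence $(a_i)_{i<\omega+\omega}$ over the parameters of $\varphi$. Then $\varphi(a_i,a_\omega)$ holds for $i<\omega$ and fails for $i>\omega$. So, for any $N$, the Morley sequence $a_0,\dots,a_{N-1},a_{\omega+1},a_{\omega+2},\dots$ shows that $N$ does not work for $\varphi(x,a_\omega)$.

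(ii) If $a\notin\cl(C)$ and $b\notin\cl(Ca)$, then $(a,b)$ is a Morley sequence over $C$. Hence so is $(b,a)$, and $a\notin\cl(Cb)$. This is the exchange property. Together with \eqref{reg}, it shows that $X\mapsto S\cap\cl(BX)$ is a pregeometry on every finite $S\subseteq K$. Let $S$ consist of the $c_i$ and the terms of the Morley sequence. Each term is outside the closure of its predecessors, so the $n$ terms are independent. The $c_i$ span $S$, so $n\le k$ by the Steinitz exchange lemma.
\end{proof}

\begin{remark}\label{minimal}
If $M$ is a minimal [quasi-minimal] field, then a monster model $K\succ M$ is regular.
\end{remark}

\begin{proof}
Call a definable subset $E$ of $M$ or of $K$ \emph{thin} if $E\cap(E+g)=\emptyset$ for some $g$. In $M$, the thin sets are exactly the finite [countable] definable sets: for such a set take $g\notin E-E$, while any two co-finite [co-countable] sets meet. Thinness is a first-order condition on parameters, so the following statements pass from $M$ to $K$. The definable sets which are not thin form a complete non-algebraic type $p$, and the union of a definable family of thin sets indexed by a thin set is thin. Clearly $p$ is $\emptyset$-invariant.

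Now let $a$ lie in a thin $B$-definable set $D$, and let $\varphi(x,y)$ be a formula over $B$ with $\varphi(K,a)$ thin. The union of all thin sets $\varphi(K,d)$ with $d\in D$ is thin and $B$-definable. Thus $p|B\vdash\neg\varphi(x,a)$, which shows that $p|B\vdash p|Ba$.
\end{proof}

Generic stability of $M$ means generic stability of this type $p$.

\section{Two properties of regular fields}

Let $K$ be a regular field with generic type $p$. If $L$ is an extension of $K$ of degree $n$, a basis identifies $L$ with $K^n$, and the field operations of $L$ become definable over the finitely many structure constants of that basis.

\begin{proposition}\label{closed}
If $p$ is symmetric, then $K$ is algebraically closed.
\end{proposition}

\begin{proof}
Suppose that $L$ is an extension of finite degree $n>1$. Choose a basis whose first vector is $1$, and let $B$ be the set of its structure constants. Let $t\in L$ be an element whose coordinates $t_1,\dots,t_n$ form a Morley sequence over $B$. Since $t_2\neq0$, we have $t\notin K$. Write the minimal polynomial of $t$ over $K$ as $f(X)-c_0$, where
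\[
f(X)=X^m+c_{m-1}X^{m-1}+\dots+c_1X,\qquad 2\le m\le n,
\]
and put $C=Bc_1\dots c_{m-1}$.

If $a$ is generic over $C$, then so is $f(a)$, by Lemma \ref{generic}. Hence the $C$-definable set $f(K)$ contains all elements generic over $C$. It does not contain $c_0$, because $f(X)-c_0$ is irreducible of degree at least $2$. So $c_0\in\cl(C)$.

The roots of $f(X)-c_0$ in $L$ form a finite $Cc_0$-definable set containing $t$. Therefore
\[
t_1,\dots,t_n\in K\cap\acl(Cc_0)\subseteq\cl(Cc_0)=\cl(Bc_1\dots c_{m-1}),
\]
by \eqref{reg}. As $m-1<n$, this contradicts Lemma \ref{sym}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Combine Lemma \ref{sym}(i) with Proposition \ref{closed}. The second assertion follows by Remark \ref{minimal}, since being algebraically closed is preserved under elementary equivalence.
\end{proof}

In Theorem \ref{T2}, an element $\lambda\in L^\times$ acts on global types through the definable bijection $u\mapsto\lambda u$ of $L=K^n$.

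\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{generic}, multiplying a Morley sequence over $B$ by a non-zero scalar from $B\cap K$ gives a Morley sequence over $B$. So $K^\times$ fixes $p^{(n)}$.

Suppose that some $\lambda\in L\setminus K$ fixes $p^{(n)}$. Let $\pi\colon L\to K$ be the first coordinate. The linear form $u\mapsto\pi(\lambda u)$ is not equal to $k\pi$ for any $k\in K$, as otherwise $\pi$ would vanish on $(\lambda-k)L=L$. Thus
\begin{equation}\label{form}
\pi(\lambda u)=k_1u_1+\dots+k_ju_j\qquad\text{with } j\ge2 \text{ and } k_j\ne0.
\end{equation}
Let $B$ be any small set containing the structure constants and the coordinates of $\lambda$, so that $\lambda^{-1}$ and the $k_i$ are $B$-definable. Take $c=(c_1,\dots,c_n)$ realizing $p^{(n)}|B$. Then $d=\lambda c$ also realizes $p^{(n)}|B$. By \eqref{form}, $c_j\in\acl(Bc_{<j}d_1)$. By Lemma \ref{generic}, $d_1$ is generic over $Bc_{<j}$, and in particular over $Bc_1$. The same argument, applied to $c=\lambda^{-1}d$, shows that $c_1$ is generic over $Bd_1$.

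So both $(c_1,d_1)$ and $(d_1,c_1)$ realize $p^{(2)}|B$. Since $B$ may contain any given parameters, $p$ is symmetric. By Proposition \ref{closed}, $K$ is algebraically closed, contrary to $n>1$.

The orbit of $p^{(n)}$ is therefore in bijection with $L^\times/K^\times$. For a fixed $\alpha\in L\setminus K$, the elements $\alpha+k$ with $k\in K$ lie in distinct cosets of $K^\times$. As $K$ is an infinite definable set in $\C$, the orbit is unbounded.
\end{proof}

\section{Groups with one non-trivial conjugacy class}

We use two classical facts. The first is due to Higman, Neumann and Neumann \cite{HNN}. The second is basic Bass--Serre theory \cite[I.5 and I.6.4]{S}.

\begin{fact}\label{HNN}
There is a countably infinite torsion-free group $H$ in which any two non-trivial elements are conjugate.
\end{fact}

\begin{fact}\label{tree}
Let $G$ be a group, and for each $i\in I$ let $x_i,z_i\in G$ have the same order. Then $G$ is a subgroup of
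\[
G^+=\langle G,\ t_i\ (i\in I)\mid t_ix_it_i^{-1}=z_i\ (i\in I)\rangle .
\]
Let $T$ be the directed graph with vertex set $G^+/G$ and edge set $\bigsqcup_{i\in I}G^+/\langle z_i\rangle$, in which the edge $g\langle z_i\rangle$ goes from $gt_iG$ to $gG$. Then $T$ is a tree, and $G^+$ acts on it by left multiplication. Each $h\in G^+$ is of exactly one of two kinds.
\begin{itemize}
\item Elliptic: $h$ fixes a vertex. Its fixed vertices and edges then form a subtree $T^h$.
\item Hyperbolic: $h$ acts on some bi-infinite line of $T$ as a non-trivial translation. This line, the axis of $h$, is then the only $h$-invariant line.
\end{itemize}
\end{fact}

Fix $H$ as in Fact \ref{HNN} and an element $x\in H\setminus\{1\}$. The next definition is our whole induction hypothesis.

\begin{definition}
Let $G\ge H$. A family $(z_i)_{i\in I}$ of elements of $G$, each trivial or of infinite order, is complete if every non-trivial element of $G$ fixes exactly one point of the $G$-set
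\[
\Omega=G/H\ \sqcup\ \bigsqcup_{i\in I}G/\langle z_i\rangle .
\]
\end{definition}

Given a complete family, we form $G^+$ as in Fact \ref{tree}, with $x_i=x$ if $z_i\neq1$, and $x_i=1$ if $z_i=1$.

\begin{lemma}\label{step}
Every element of $G$ is conjugate in $G^+$ to an element of $H$, and $G^+$ has a complete family with at most $|G^+|$ members.
\end{lemma}

\begin{proof}
Every element of $G$ fixes a point of $\Omega$, so it is conjugate into $H$ or into some $\langle z_i\rangle\le t_iHt_i^{-1}$. This proves the first assertion. Elliptic elements are conjugate into $G$ and hyperbolic elements have infinite order, so it also shows that $G^+$ is torsion-free.

\medskip\noindent
\textbf{Claim.} \emph{If $h\ne1$ is elliptic, then $T^h$ has diameter at most $2$, and $h$ fixes exactly one point of $G^+/H$.}

\medskip
Say that the coset $gH$ \emph{lies over} the vertex $gG$. The cosets of $H$ lying over the vertex $G$, together with the edges entering this vertex, form precisely the $G$-set $\Omega$. Translating by $G^+$, we see that each vertex $v$ of $T^h$ satisfies exactly one of the following:
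\begin{itemize}
\item[(a)] $h$ fixes exactly one coset of $H$ over $v$, and no edge of $T^h$ enters $v$;
\item[(b)] $h$ fixes no coset of $H$ over $v$, and exactly one edge of $T^h$ enters $v$.
\end{itemize}
If $h$ fixes an edge $g\langle z_i\rangle$, then $h\in g\langle z_i\rangle g^{-1}\le(gt_i)H(gt_i)^{-1}$. So $h$ fixes the coset $gt_iH$, which lies over the initial vertex of that edge. Thus every edge of $T^h$ goes from a vertex of type (a) to a vertex of type (b). It follows that vertices of type (b) are leaves of $T^h$, and that there is a vertex $u$ of type (a). All neighbours of $u$ in $T^h$ have type (b), so they are leaves. As $T^h$ is connected, its only vertices are $u$ and these neighbours. Any coset of $H$ fixed by $h$ lies over a vertex of $T^h$, so the claim follows.

\medskip
The group $G^+$ acts on the set $\mathcal A$ of axes of its hyperbolic elements. By the claim, no non-trivial element fixes a line pointwise, so the stabilizer of an axis $\ell$ acts faithfully on $\ell$. Being torsion-free, it contains no reflection of $\ell$. Hence it is an infinite cyclic group of translations, and all its non-trivial elements are hyperbolic.

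Consequently, a non-trivial elliptic element fixes exactly one point of $G^+/H$ and no point of $\mathcal A$. A hyperbolic element fixes exactly one point of $\mathcal A$ and, as it fixes no vertex, no point of $G^+/H$. Choose one axis in each $G^+$-orbit, and a generator $z'_j$ of its stabilizer. Then $\mathcal A\cong\bigsqcup_j G^+/\langle z'_j\rangle$ as $G^+$-sets, so the family $(z'_j)$ is complete. It has at most $|\mathcal A|\le|G^+|$ members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $G_0=H$, with the family $z_i=1$ for $i<\kappa$. This family is complete, since $\Omega$ consists of one fixed point and $\kappa$ free orbits. Put $G_{n+1}=G_n^+$, equipped with the complete family given by Lemma \ref{step}, and let $G=\bigcup_{n<\omega}G_n$.

The group $G_1$ is the free product of $H$ and a free group of rank $\kappa$. By induction, each later step adds at most $\kappa$ generators, so $|G|=\kappa$. By Lemma \ref{step}, every non-trivial element of $G$ is conjugate into $H$, and hence is conjugate to $x$. In particular, $G$ is torsion-free.

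Finally, if $g\in G_n$ commutes with $x$, then $x$ fixes both $H$ and $gH$ in $G_n/H$, so $g\in H$ by completeness. Thus $C_G(x)\le H$ is countable, and the centralizer of any other non-trivial element is conjugate to it.
\end{proof}

\end{document}
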